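\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathscr K}
\newcommand{\eps}{\varepsilon}

\title[Kloosterman polynomials with arbitrary coefficients]{A Moment Classification of Kloosterman Polynomials with Arbitrary Coefficients in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F=\F_{p^n}$ with $n\ge2$ and $|F|\notin\{4,8,9,16\}$, and let $\T$ be the set of elements of absolute trace one. We determine all $\F_p$-linear maps $L:F\to F$ for which $t+L(t^{-1})$ permutes $\T$. For $p=2$ they are the four maps of Hollmann and Xiang. For odd $p$ the only nonzero solution is $X^p-X$, and it occurs exactly when $p=3$ or $n=2$. Li recently obtained the classification for $p=2$ when the coefficients of $L$ lie in $\F_2$.

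We also show that every map $L_1(t)+L_2(t^{-1})$ sending $\T$ bijectively onto an affine hyperplane is one of these permutations followed by $L_1$. Among all finite fields, only $\F_{16}$ carries further bijections of this kind. As a consequence we prove, for every prime $p\ge5$, the conjecture of Hou and Sze on $x+(x^p-x+\delta)^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Inversion in a finite field is very far from additive, so a sum of a linear function of $t$ and a linear function of $t^{-1}$ is seldom a bijection between affine spaces. The exceptions produce permutation polynomials and identities between Kloosterman sums. This paper finds all of them on the trace-one hyperplane. Let
\[
 F=\F_{p^n},\qquad \Tr=\Tr_{F/\F_p},\qquad \T=\{t\in F:\Tr(t)=1\}.
\]
A \emph{linearized map} is an $\F_p$-linear map $F\to F$, that is, a polynomial $\sum_{i<n}\lambda_iX^{p^i}$ with arbitrary $\lambda_i\in F$. For linearized $L_1,L_2$ we call
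\[
 f(t)=L_1(t)+L_2(t^{-1})
\]
a \emph{Kloosterman polynomial} if it maps $\T$ bijectively onto an affine hyperplane of the $\F_p$-space $F$.

The name comes from Hollmann and Xiang \cite{HX}, who took $p=2$, coefficients in $\F_2$, and $L_2(1)=0$. They proved that
\begin{equation}\label{eq:HX}
 t+t^{-1}+t^{-2},\qquad t+t^{-2}+t^{-4},\qquad t+t^{-2}+t^{-8}
\end{equation}
permute $\T$ for every $n$ \cite[Theorem~4.1]{HX}; the first two correspond to permutations of Helleseth and Zinoviev \cite{HZ}. Their Conjectures~4.4 and~4.5 assert that, with binary coefficients, all examples come from \eqref{eq:HX} and the identity. Li \cite{Li} proved both conjectures by a moment method, after an asymptotic result of Bartoli, Li, and Zhou that is discussed in \cite{Li}.

In odd characteristic, attention has centered on $x+(x^p-x+\delta)^{-1}$ with $\Tr(\delta)\ne0$. Yuan, Ding, Wang, and Pieprzyk \cite{YDWP} showed that it permutes $F$ when $p=3$. For $p\ge5$, Hou and Sze \cite{HS} showed that it permutes $\F_{p^2}$ exactly when $\Tr(\delta)=\pm1$, and that it is not a permutation when $n\ge5$. They conjectured that it is not a permutation when $n=3,4$. Bartoli and Hou \cite{BH} proved this for sufficiently large $p$, and Anbar \cite{An} for many $\delta$.

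We restrict neither the coefficients nor the characteristic. Except in Section~\ref{sec:small-fields}, which treats the remaining fields, we assume
\begin{equation}\label{eq:H}
 (n-1)(p-1)\ge4,\quad\text{that is,}\quad n\ge2\ \text{ and }\ |F|\notin\{4,8,9,16\}.
\end{equation}
Put
\[
 \K=\begin{cases}
 \{0,\ X+X^2,\ X^2+X^4,\ X^2+X^8\},&p=2,\\
 \{0,\ X^p-X\},&p=3\text{ or }n=2,\\
 \{0\},&p\ge5\text{ and }n\ge3.
 \end{cases}
\]

\begin{theorem}[Classification theorem]\label{thm:main}
For a linearized map $L$ the following are equivalent:
\begin{enumerate}
\item[(i)] $t+L(t^{-1})$ permutes $\T$;
\item[(ii)] $L\in\K$.
\end{enumerate}
\end{theorem}

\begin{theorem}[General reduction theorem]\label{thm:general}
The map $L_1(t)+L_2(t^{-1})$ is a Kloosterman polynomial if and only if $L_1$ is injective on $\T$ and $L_2=L_1\circ L$ for some $L\in\K$.
\end{theorem}

Sufficiency follows from the results quoted above; our contribution is necessity. For $p=2$ and $n\ge5$, the two main theorems of \cite{Li} are the case of coefficients in $\F_2$. We record two consequences.

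\begin{corollary}\label{cor:HS}
Let $\tau=\Tr(\delta)\ne0$ and let $M$ be linearized. Then $x+M\bigl((x^p-x+\delta)^{-1}\bigr)$ permutes $F$ if and only if $\tau^{-2}(M(X)^p-M(X))\in\K$. In particular, $x+(x^p-x+\delta)^{-1}$ is not a permutation for any $p\ge5$ and $n\ge3$.
\end{corollary}

\begin{corollary}\label{cor:32}
Let $p=2$, let $K(b)=\sum_{x\in F^*}(-1)^{\Tr(x+b/x)}$, and let $M$ be linearized with $M(1)=0$. Then
\[
 K\bigl(zM(z)\bigr)\equiv K\bigl((z+1)M(z)\bigr)\pmod{32}\qquad(z\in F)
\]
if and only if $M(z)$ is $0$, $z+z^{1/2}$, $z^{1/2}+z^{1/4}$, or $z^{1/2}+z^{1/8}$. In these cases the two sides are equal. The modulus $32$ cannot be replaced by $16$.
\end{corollary}

The use of low moments on $\T$ is taken from \cite{Li}. There the moments are combined in a commutative group algebra, which requires coefficients in $\F_2$. We read them instead as saying that a certain code of length $2n$ is self-dual and closed under a product that couples only nearby coordinates. Multiplying words of short support then yields words of shorter support. For $p=2$ we add two $2$-adic moments, obtained from Stickelberger's theorem as in \cite{GMM}. The closest result for arbitrary coefficients is K\"olsch's theorem \cite{Ko} that $L_1(x)+L_2(x^{-1})$ never permutes the whole of $\F_{2^n}$ when $n\ge5$ and $L_1,L_2\ne0$. His proof also uses a $2$-adic congruence, and it first controls a kernel, as we do in Sections~\ref{sec:odd} and~\ref{sec:completion}.

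Section~\ref{sec:powers} computes power sums, and Section~\ref{sec:moments} derives the moment identities. Odd characteristic is settled in Section~\ref{sec:odd}. Characteristic two occupies Section~\ref{sec:support} for $n\ge9$ and Section~\ref{sec:completion} for $5\le n\le8$. The theorems and corollaries are deduced in Section~\ref{sec:reduction}.

\section{Power sums on the trace-one hyperplane}\label{sec:powers}

Write $\Lambda(h)=\sum_{t\in\T}h(t)$. For an integer $k$, let $k_0,\dots,k_{n-1}$ be the base-$p$ digits of its residue in $[1,p^n-1]$ modulo $p^n-1$, and let $s(k)=\sum k_i$.

\begin{lemma}\label{lem:power}
If $s(k)\le p-1$, then $\Lambda(t^{-k})=s(k)!/\prod k_i!$. Otherwise $\Lambda(t^{-k})=0$.
\end{lemma}

\begin{proof}
The indicator of $\T$ is $-\sum_{j=1}^{p-1}\Tr(t)^j$. Expand by the multinomial theorem, and use that $\sum_{t\ne0}t^e$ is $-1$ when $p^n-1$ divides $e$ and is $0$ otherwise.
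\end{proof}

For $i\in\Z/n\Z$ put $x_i=t^{p^i}$ and $y_i=t^{-p^{i+1}}$.

\begin{lemma}\label{lem:table}
We have $\Lambda(x_i)=\Lambda(x_ix_j)=\Lambda(x_ix_jx_k)=0$, $\Lambda(y_i)=1$, and
\[
 \Lambda(x_iy_j)=\delta_{ij},\qquad \Lambda(y_iy_j)=2-\delta_{ij},\qquad
 \Lambda(x_{i+1}y_jy_k)=\delta_{ij}+\delta_{ik}-\delta_{ij}\delta_{ik}.
\]
If $p$ is odd, then
\[
 \Lambda(x_ix_jy_k)=\delta_{ik}\delta_{jk},\qquad
 \Lambda(y_iy_jy_k)=6-3(\delta_{ij}+\delta_{jk}+\delta_{ik})+4\delta_{ij}\delta_{jk}.
\]
If $p=2$, the nonzero values of these two types are
\[
 \Lambda(x_{k-1}^2y_k)=\Lambda(x_{k-1}x_ky_k)=\Lambda(y_k^2y_{k+1})=1.
\]
\end{lemma}

\begin{proof}
For a product of at most three $x$'s the digit sum is at least $n(p-1)-3\ge p$. Products of $y$'s are read off from Lemma~\ref{lem:power}. For $x_iy_j$ the digit sum is $(p-1)d$, where $1\le d\le n$ and $d\equiv j+1-i$. For $x_{i+1}y_jy_k$ it is $1$ if $i\in\{j,k\}$; otherwise a borrow makes it at least $p$.

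For $x_ix_jy_k$, let $d$ be the larger of the values attached to $x_iy_k$ and $x_jy_k$. The digit sum is $(p-1)d-1$, except that it is $n$ when $p=2$ and $d=1$. It is therefore less than $p$ exactly when $p$ is odd and $d=1$, or $p=2$ and $d=2$. In both cases only one digit is nonzero.
\end{proof}

\section{The moment identities and self-duality}\label{sec:moments}

Index $F^n$ by $\Z/n\Z$, with unit vectors $\eps_i$, coordinatewise product $ac$, and pairing $\langle a,c\rangle=\sum a_ic_i$. For $v=(a,c)\in F^n\times F^n$ put
\[
 \ell_v=\sum_i(a_ix_i+c_iy_i).
\]
The vector $\mathbf e=((1,\dots,1),0)$ has $\ell_{\mathbf e}=1$ on $\T$. The map $\sigma$ given by $(\sigma a)_i=a_{i-1}^p$ on each component satisfies $\ell_{\sigma v}=\ell_v^p$. We write $\sigma^rv=v^{(r)}=(a^{(r)},c^{(r)})$.

\subsection{The quadratic and cubic moments}

Define the nondegenerate symmetric form
\[
 B(v,v')=\langle a,c'\rangle+\langle a',c\rangle-\langle c,c'\rangle.
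\]
Define $C=C(v,v',v'')$ as follows, where $\sum_{\rm cyc}$ runs over the three cyclic permutations of $v,v',v''$:
\begin{align}
 C&=4\sum_ic_ic_i'c_i''+\sum_{\rm cyc}\sum_i\bigl(a_ia_i'c_i''-c_ic_i'a_{i+1}''\bigr)&&(p>2),\label{eq:Codd}\\
 C&=\sum_{\rm cyc}\sum_ic_i\bigl(a_{i-1}'a_{i-1}''+a_{i-1}'a_i''+a_i'a_{i-1}''+c_i'(a_{i+1}''+c_{i+1}'')\bigr)&&(p=2).\label{eq:Ctwo}
\end{align}

\begin{proposition}\label{prop:BC}
We have $\Lambda(\ell_v)=\sum c_i$. If $\sum c_i=0$, then $\Lambda(\ell_v\ell_{v'})=B(v,v')$. If also $\sum c_i'=\sum c_i''=0$, then $\Lambda(\ell_v\ell_{v'}\ell_{v''})=C(v,v',v'')$. Moreover, $v$ is determined by the function $\ell_v$ on $\T$.
\end{proposition}

\begin{proof}
Expand by Lemma~\ref{lem:table}, dropping the terms that contain a free sum of $c$-coordinates. If $\ell_v$ vanishes on $\T$, then $\sum c_i=0$ and $B(v,v')=0$ for all $v'$, so $v=0$.
\end{proof}

\subsection{Two dyadic moments}

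Let $p=2$ and let $e_j$ be the $j$th elementary symmetric function. Put $Q(v)=e_2(c)+\langle a,c\rangle$ and
\begin{align}
 P(v)=e_4(c)+e_2(ac)+\sum_ic_i\bigl[&c_{i-1}^2(a_{i+1}+c_{i+1})+c_i(a_{i-1}^2+a_ia_{i+1})\notag\\
 &+a_{i-2}^2(a_{i-1}+a_i)+a_{i-1}^3\bigr].\label{eq:P}
\end{align}
Let $\mathcal O$ be the unramified extension of $\Z_2$ with residue field $F$. The square of a lift to $\mathcal O$ is well defined modulo $4$, and its fourth power is well defined modulo $8$.

\begin{proposition}\label{prop:QP}
Let $\sum c_i=0$ and let $\tilde\ell:\T\to\mathcal O$ lift $\ell_v$. Then $\Lambda(\tilde\ell^2)\equiv2Q(v)\pmod4$. If $Q(v)=0$, then $\Lambda(\tilde\ell^4)\equiv4P(v)\pmod8$.
\end{proposition}

\begin{proof}
Let $\hat t$ be the Teichm\"uller lift. By Stickelberger's theorem \cite[Chapter~11]{BEW}, the Gauss sum $\sum_{t\ne0}\hat t^{-k}(-1)^{\Tr t}$ has valuation $s(k)$ when $k\not\equiv0\pmod{2^n-1}$. Hence $\Lambda(\hat t^{-k})$ has valuation $s(k)-1$ for every $k$. As $\T$ is stable under squaring, this sum lies in $\Z_2$ and takes one odd value $\gamma$ for all $k$ with $s(k)=1$.

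Lift the $a_i,c_i$, keeping their names, and let $\mu_1,\dots,\mu_{2n}$ be the lifted monomials of $\ell_v$. We may take $\tilde\ell=\sum\mu_j$. Since $e_1(c)$ is even,
\[
 \Lambda(\tilde\ell^2)\equiv\gamma\Bigl(\sum c_i^2+2\langle a,c\rangle\Bigr)\equiv2Q(v)\pmod4.
\]
Next,
\[
 \tilde\ell^4\equiv\sum_j\mu_j^4+6\sum_{j<k}\mu_j^2\mu_k^2+4\tilde\ell^2e_2(\mu)\pmod8.
\]
Because $n\ge5$, the first two sums contribute
\[
 \gamma\Bigl(\sum c_i^4+6\sum a_i^2c_i^2\Bigr)+4e_2(c)^2+4\sum a_{i-1}^2c_i^2.
\]
Newton's identities and $Q(v)=0$ give, modulo $8$,
\[
 \sum c_i^4\equiv2e_2(c)^2+4e_4(c),\qquad 6\sum a_i^2c_i^2\equiv6e_2(c)^2+4e_2(ac).
\]
So the term with $\gamma$ is $4e_4(c)+4e_2(ac)$. Finally, $\tilde\ell^2$ reduces to $\ell_{\sigma v}$, and Lemma~\ref{lem:table} evaluates $\Lambda(\ell_{\sigma v}e_2(\mu))$ in $F$ as
\[
 \sum_ic_i\bigl[c_{i-1}^2(a_{i+1}+c_{i+1})+c_i(a_i^2+a_ia_{i+1})+a_{i-2}^2(a_{i-1}+a_i)+a_{i-1}^3\bigr].
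\]
Here $\sum a_i^2c_i^2=e_2(c)^2$ in $F$, so these two terms cancel. What remains is $4P(v)$.
\end{proof}

\subsection{Admissible spaces}

Call an $F$-subspace $W\subseteq F^n\times F^n$ \emph{admissible} if it has dimension $n$, contains $\mathbf e$, is $\sigma$-stable, and the forms $\sum c_i$, $B$, $C$ vanish on it. For $p=2$ we also require $Q$ and $P$ to vanish on it.

\begin{proposition}\label{prop:adm}
Let $V$ be an $n$-dimensional $\F_p$-space of functions $\T\to\F_p$ of the form $\ell_v$, containing the constants. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $V=\{\phi\circ f:\ \phi:f(\T)\to\F_p\text{ affine}\}$ for a Kloosterman polynomial $f$;
\item[(b)] $p=2$ and $\sum_{t\in\T}(-1)^{\xi(t)}\equiv0\pmod{16}$ for all $\xi\in V$.
\end{enumerate}
Then $W=\{v:\ell_v\text{ lies in the $F$-span of }V\}$ is admissible.
\end{proposition}

\begin{proof}
The space $W$ has dimension $n$ and a basis fixed by $\sigma$. In case (a), polynomials of degree at most $3<(n-1)(p-1)$ sum to zero over $\F_p^{n-1}$, so Proposition~\ref{prop:BC} gives the result for odd $p$. For $p=2$, (a) implies (b), since each sum is $0$ or $\pm2^{n-1}$.

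Assume (b), and lift the members of $V$ to $\{0,1\}$. Expanding $\prod(1-(-1)^{\xi_k})$ shows that $\Lambda(\xi_1\cdots\xi_j)$ is divisible by $2^{4-j}$ for $j\le4$. Thus $\sum c_i$, $B$, and $C$ vanish on $W$. In the square or fourth power of $\tilde\ell=\sum\lambda_k\xi_k$, a term involving exactly $j$ of the $\xi_k$ has multinomial coefficient divisible by $2^{j-1}$. Hence $\Lambda(\tilde\ell^2)$ and $\Lambda(\tilde\ell^4)$ are divisible by $8$, and Proposition~\ref{prop:QP} applies.
\end{proof}

Every Kloosterman polynomial $f$ gives a space $V$ as in (a), and we denote the resulting $W$ by $W_f$. We call $W$ \emph{standard} if it is spanned by the vectors $\sigma^rv$, where $\ell_v=t+L(t^{-1})$ with $L\in\K$. Our goal is to show that $W_f$ is standard.

An admissible $W$ equals its $B$-orthogonal. If we define $v*v'$ by $B(v*v',v'')=C(v,v',v'')$ for all $v''$, it follows that
\begin{equation}\label{eq:closed}
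 W*W\subseteq W.
\end{equation}
Put
\[
 \E=\{\alpha:(\alpha,0)\in W\},\qquad m=\dim\E\ge1.
\]
By self-duality, the projection of $W$ to the second component is $\E^\perp$.

\section{The classification in odd characteristic}\label{sec:odd}

\begin{proposition}\label{prop:odd}
If $p$ is odd and $f$ is a Kloosterman polynomial, then $W=W_f$ is standard.
\end{proposition}

\begin{proof}
By \eqref{eq:Codd}, the product $v*v'=(\bar a,\bar c)$ is given by
\begin{align*}
 \bar c_i&=a_ic_i'+a_i'c_i-c_{i-1}c_{i-1}',\\
 \bar a_i&=\bar c_i+4c_ic_i'+a_ia_i'-c_ia_{i+1}'-c_i'a_{i+1}.
\end{align*}
So $\E$ is a unital subalgebra of $F^n$, and it consists of the vectors constant on the blocks of a partition. By $\sigma$-stability the blocks are the residue classes modulo $m$, and $m\mid n$. If $m=n$, then $W$ is standard with $L=0$. If $1<m<n$, take $v\in W$ with $c=\eps_0-\eps_m$, and let $\alpha$ be the indicator of the class of $1$. Then $C((\alpha,0),v,v)=-2$, a contradiction.

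Let $m=1$, and take $v\in W$ with $c=\eps_0-\eps_1$. Then $W$ is spanned by $\mathbf e$ and the $v^{(r)}$. From $B(v,v)=0$ we get $a_0-a_1=1$, and after adding a multiple of $\mathbf e$ we have $a_0=1$, $a_1=0$. If $n=2$, then
\begin{equation}\label{eq:oddstd}
 W=\{(a,c):c_i=a_i-a_{i+1}\text{ for all }i\},
\end{equation}
which is the standard space with $L=X^p-X$.

Let $n\ge3$. The equation $B(v,v^{(1)})=0$ says $a_{-1}^p=a_2$. The second component of $v*v$ is $2\eps_0-\eps_1-\eps_2=2c+c^{(1)}$, so $v*v=2v+v^{(1)}+\kappa\mathbf e$ for some $\kappa\in F$. Comparing first components at $0,1,2$ and at $3\le k<n$ gives
\[
 \kappa=5-a_2=2+2a_2=a_2^2-2a_2-1,\qquad a_k^2-2a_k=a_{k-1}^p+\kappa.
\]
Hence $3a_2=3$ and $a_2^2-4a_2-3=0$. For $p\ge5$ this gives $6=0$, which is impossible. For $p=3$ it gives $a_2\in\{0,1\}$. If $a_2=1$, then $\kappa=1$ and inductively $a_k=1$ for $2\le k<n$, so \eqref{eq:oddstd} holds.

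Suppose $p=3$ and $a_2=a_{-1}=0$. The second component of $v*v^{(1)}$ is $-c^{(1)}$, so the first component of $v*v^{(1)}+v^{(1)}$ is constant. Its entry at $0$ is $-1$, and for $n\ge4$ its entry at $3$ is $0$. Thus $n=3$ and $\ell_v=t+t^{-3}-t^{-9}$.

The powers of $\ell_v$ span a space containing $f$, so $\ell_v$ is injective on $\T$. It has trace one and therefore permutes $\T$. For $t\in\T$ let $\nu=\pm1$ be its norm and put $d=t^9-t^3$. Then $\ell_v(t)=t(d+\nu)/\nu$. Since $d^3-d=\Tr t=1$, the element $d+\nu$ is a root of $X^3-X-1$ and has norm $1$. So $\ell_v(t)$ always has norm $1$. But the roots of the irreducible polynomial $X^3-X^2+1$ lie in $\T$ and have norm $-1$, a contradiction.
\end{proof}

\section{The support elimination in characteristic two}\label{sec:support}

In this section and the next, $p=2$, $n\ge5$, and $W$ is admissible. Let $W_k$ be the span of the $\sigma$-images of $(\eps_0,\eps_0+\eps_k)$. The standard spaces are $W_{-1},W_0,W_1,W_2$.

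\begin{lemma}\label{lem:half}
If $n=2k-1\ge7$, then $W_k$ is not admissible.
\end{lemma}

\begin{proof}
Take $a=\eps_0+\eps_1$ and $c=a+\eps_k+\eps_{k+1}$. In \eqref{eq:P} we have $e_4(c)=e_2(ac)=1$. The term $i=0$ equals $1$ and the other terms vanish. Hence $P=1$.
\end{proof}

Introduce coordinates indexed by $\Z/2n\Z$:
\[
 w_{2i}=a_i+c_i,\qquad w_{2i+1}=a_i,
\]
with unit vectors $\eta_j$. Then $\sigma$ shifts by two places and squares, and $W_k$ is generated under $\sigma$ by $\eta_1+\eta_{2k}$. On $W$ we have
\[
 \sum w_j=0,\qquad B(w,w')=\sum w_jw_j',\qquad Q(w)=e_2(w_{\rm even})+e_2(w_{\rm odd}).
\]
After substitution in \eqref{eq:Ctwo}, the form $C$ is the sum over $j$ of the terms obtained by distributing $w,w',w''$ in all distinct ways over the positions $(j,j,j+2)$ and $(j,j+1,j+2)$. With $\{i,k\}=w_iw_k'+w_kw_i'$, this means
\begin{equation}\label{eq:star}
 (w*w')_j=w_{j-2}w_{j-2}'+\{j,j+2\}+\{j-1,j+1\}+\{j+1,j+2\}+\{j-2,j-1\}.
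\end{equation}
All these conditions are invariant under $j\mapsto j+1$. So, as long as $P$ is not used, we may place the origin at any position.

\begin{lemma}\label{lem:ends}
Let $w$ be supported in $[0,r]$ and $w'$ in $[s,2n-3]$, where $4\le s\le r+1\le n+1$ and $(w_s',w_{s+1}',w_{s+2}')=(1,S,U)$. Then $u=w*w'$ is supported in $[s-2,r+2]$, and
\begin{align*}
 u_{s-2}&=w_{s-2}+w_{s-1},& u_{s-1}&=w_{s-2}+w_{s+1}+(w_{s-1}+w_s)S,\\
 u_{r+2}&=w_r(w_r'+w_{r+1}'),& u_s&=(w_s+w_{s+1})U+w_{s+2}(1+S)+w_{s-1}S.
\end{align*}
\end{lemma}

\begin{proof}
Each term of \eqref{eq:star} uses two positions within distance two of each other and of $j$. No such pair wraps around the cycle, since the supports lie in $[0,2n-3]$. This gives the support, and the entries are read off from \eqref{eq:star}.
\end{proof}

Let $d$ be the least integer such that some nonzero word of $W$ is supported in a cyclic interval $[j,j+d]$. Since $\dim W=n$, every interval $[j,j+n]$ supports a nonzero word, so $d\le n$.

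\begin{proposition}[Short words]\label{prop:short}
If $d<n$, then $d$ is odd. If $d\le n-2$, then $W$ is standard.
\end{proposition}

\begin{proof}
Let $w\in W$ be supported in $[0,d]$, with $w_0=1$ and $w_d\ne0$. If $d<n$ is even, the supports of $w$ and $\sigma^{d/2}w$ meet in exactly one point, contradicting $B=0$.

If $d=1$, then $w=\eta_0+\eta_1$. Let $3\le d\le n-2$ and $u=w*\sigma^{(d+1)/2}w$. By Lemma~\ref{lem:ends}, $u$ is supported in $[d-1,d+2]$, with $u_{d+2}=w_d\ne0$ and $u_{d-1}=w_{d-1}+w_d$. Minimality gives $d=3$ and $w_2\ne w_3$. The equations $B(w,\sigma w)=Q(w)=0$ say $w_2=w_1^2w_3=w_1w_3$. Hence $w_1=w_2=0$ and $w=\eta_0+\eta_3$.

Restoring the origin, $W$ contains some $\eta_j+\eta_{j+1}$ or $\eta_j+\eta_{j+3}$. The $\sigma$-images of such a word span a standard space, which must be $W$.
\end{proof}

\begin{proposition}\label{prop:large}
If $n\ge9$, then $W$ is standard.
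\end{proposition}

\begin{proof}
We must exclude $d=n-1$ with $n\ge10$ even, and $d=n$.

\smallskip
\noindent\emph{The case $d=n-1$.}
Let $w$ be supported in $[0,n-1]$ with $w_0=1$. For even $s$ with $6\le s\le n-2$, the product $u=w*\sigma^{s/2}w$ is too short to be nonzero. In Lemma~\ref{lem:ends}, $S$ is a conjugate of $w_1$. The entries $u_{s-2}$ and $u_{n+1}$ give
\[
 w_1=w_2,\qquad w_3=w_4=w_5,\qquad w_6=w_7,\quad\dots,\quad w_{n-4}=w_{n-3}.
\]
Then $\sum w_j=0$ becomes $w_{n-2}+w_{n-1}=1+w_3$. For $s=n-2$, orthogonality gives $w_{n-2}=Sw_{n-1}$.

If $w_1=1$, it follows that $w_3=1$, whereas $u_6=0$ for $s=6$ gives $w_5=0$. If $w_1\ne1$, the entries $u_{s-1}$ for $s\le n-4$ give $w_{s-2}=w_s$, so $w_{n-3}=w_3$. For $s=n-2$ the same entry gives $w_{n-3}(1+S)=w_{n-1}(1+S^2)$, whence $w_{n-3}=w_{n-1}+w_{n-2}=1+w_3$. Both cases are contradictory.

\smallskip
\noindent\emph{The case $d=n$.}
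For every $j$ there is a word $w^j\in W$ supported in $[j,j+n]$, with first entry $1$ and last entry nonzero. Put $w=w^0$. For $5\le s\le n-3$ the product $u=w*w^s$ is too short to be nonzero. The entries $u_{s-2}$ give $w_3=\dots=w_{n-4}$. The entries $u_{s-1}$ for $s=n-4$ and $s=n-3$ extend this chain to $w_{n-2}$. Then $u_s=0$ for $s=n-4$ shows that the common value is zero. By symmetry, every $w^j$ vanishes on $[j+3,j+n-2]$.

Now take $s=n-3$ in \eqref{eq:star}:
\[
 u_{n-1}=w_nS,\qquad u_{n-3}=w_{n-1}(1+S),\qquad u_{n-2}=w_{n-1}+w_n(S+U).
\]
Thus $S=U=w_{n-1}=0$. The origin is arbitrary and the entries of each word sum to zero, so $w^j=\eta_j+\eta_{j+n}$ for all $j$. For even $n$ this gives $Q(w^j)=1$. For odd $n$ it gives $W=W_{(n+1)/2}$, contrary to Lemma~\ref{lem:half}.
\end{proof}

\section{Completion of the classification}\label{sec:completion}

\begin{proposition}\label{prop:small}
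If $5\le n\le8$, then $W$ is standard.
\end{proposition}

The proof fills this section. We return to the coordinates $(a,c)$. If $m\ge n-1$, then $\E$ contains a nonzero vector supported on $\{0,1\}$, so $d\le3$ and Proposition~\ref{prop:short} applies. Assume $m\le n-2$.

\subsection{Equations for a basic word}

If one coordinate on $\E$ depends linearly on some immediately preceding ones, then by $\sigma$-stability all later coordinates depend on them too. Hence any $m$ consecutive coordinates of $\alpha\in\E$ can be prescribed freely. So $\E^\perp$ contains a vector $c$ supported in $[0,m]$, unique up to a scalar, with $c_0c_m\ne0$. Any $n-m$ consecutive $c^{(r)}$ form a basis of $\E^\perp$.

Choose $v=(a,c)\in W$, where $a$ may be changed by any element of $\E$, and put $H_r=\langle a,c^{(r)}\rangle$. The vector $c$ and the numbers $H_r$ determine $W$. The equations $Q(v)=B(v,v^{(r)})=0$ read
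\begin{equation}\label{eq:Hr}
 H_0=e_2(c),\qquad H_r=H_{-r}^{2^r}+\langle c,c^{(r)}\rangle.
\end{equation}

For $\alpha\in\E$ put $\theta_i=\alpha_i+\alpha_{i+1}$ and $(D_\alpha c)_i=\theta_ic_{i+1}+\alpha_{i-1}c_i$. By \eqref{eq:Ctwo},
\[
 C((\alpha,0),v,v')=\langle a,D_\alpha c'\rangle+\langle a',D_\alpha c\rangle+\sum_ic_ic_i'\alpha_{i+1}.
\]
Taking $c'=0$ shows that $D_\alpha c\in\E^\perp$. This vector is supported in $[-1,m]$, and its two end entries give
\begin{equation}\label{eq:D}
 D_\alpha c=\alpha_{m-1}c+c_0^{1/2}\theta_{-1}c^{(-1)}.
\end{equation}
The shifted formula holds for $c^{(r)}$. Taking $v'=v^{(r)}$ therefore gives
\begin{equation}\label{eq:rec}
 \alpha_{r+m-1}H_r+c_0^{2^{r-1}}\theta_{r-1}H_{r-1}+\alpha_{m-1}H_{-r}^{2^r}+c_0^{1/2}\theta_{-1}H_{-r-1}^{2^r}=\sum_ic_ic_i^{(r)}\alpha_{i+1}.
\end{equation}
Finally, the coefficient of $\lambda^2$ in $P(a+\lambda\alpha,c)$ vanishes. The part of it that involves $a$ is $\langle a,D_{\sigma\alpha}c\rangle$, so
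\begin{equation}\label{eq:sq}
 e_2(\alpha c)+\sum_ic_i^2(\alpha_{i-1}^2+\alpha_i\alpha_{i+1})=\alpha_{m-2}^2H_0+c_0^{1/2}\theta_{-2}^2H_{-1}.
\end{equation}

\subsection{The case $m=1$}

Here $c=\eps_0+\eps_1$, $H_r=a_r+a_{r+1}$, and $H_0=1$. Put $g_0=0$, $g_{n-1}=H_{-1}+1$, and $g_r=H_r$ otherwise. Then $\sum g_r=0$, and $g_r=g_{n-r}^{2^r}$ by \eqref{eq:Hr}. The array $G_{ri}=g_{i-r}^{2^r}$ is symmetric, and
\[
 a^{(r)}_i+a^{(r)}_{i+1}=G_{ri}+\delta_{i,r}+\delta_{i,r-1}.
\]
With $a_0=0$, formula \eqref{eq:P} gives $P(v)=H_{-1}H_{-2}^2$, so $(1+g_1)g_2=0$. Next normalize each $v^{(r)}$ by $a_1^{(r)}=0$, and evaluate \eqref{eq:Ctwo} on the triples of indices $(1,2,3)$, $(1,2,4)$, $(1,3,4)$. This gives
\begin{align*}
 G_{02}G_{03}+G_{12}G_{23}+G_{23}+G_{13}&=0,\\
 G_{02}G_{04}+G_{24}(1+G_{12}+G_{13})+G_{23}(G_{13}+G_{14})&=0,\\
 G_{03}G_{04}+G_{24}(G_{12}+G_{13})+G_{13}G_{34}+G_{14}(1+G_{23})&=0.
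\end{align*}

If $g_2\ne0$, then $g_1=1$. The three equations give in turn $g_3=g_2$, $g_4=g_2^5$, and $g_2^4=g_2^2$. So $g_r=1$ for all $r\ne0$, and $n$ is odd. We may take $a=\eps_1+\eps_3+\dots+\eps_{n-2}$, and $W=W_2$.

If $g_2=0$, the first equation gives $g_1\in\{0,1\}$. When also $g_3=0$, conjugacy and $\sum g_r=0$ give $g_r=0$ for $2\le r\le n-2$. Then we may take $a=\eps_0$ or $a=\eps_1$, and $W=W_1$ or $W_{-1}$.

When $g_2=0$ and $g_3\ne0$, the last two equations give $g_1=0$ and $g_4=g_3$. For $n=5,6$, one of $g_3,g_4$ is conjugate to $g_2$, which is impossible. For $n=8$, the sum gives $g_5=0$, and hence $g_3=0$. For $n=7$ we get $g_3=g_3^8$, so $g_3=1$. We may then take $a=\eps_0+\eps_4$, and $W=W_4$ contradicts Lemma~\ref{lem:half}.

\subsection{The case $m=2$}

Write $(c_0,c_1,c_2)=(\rho,\rho+1,1)$ with $\rho\ne0$. Then $\E$ contains $\alpha$ with $\alpha_0=0$ and $\theta_i=\rho^{2^i}$; in particular $\Tr\rho=0$. For this $\alpha$, equation \eqref{eq:sq} reads $\rho^6+\rho^4=\rho H_{-1}$. Together with \eqref{eq:Hr} this gives
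\[
 H_{-1}=\rho^5+\rho^3,\qquad H_0=\rho^2+\rho+1,\qquad H_1=\rho^{10}+\rho^6+\rho^3+1.
\]
Normalize $a_{-1}=a_0=0$. These three values then yield
\[
 a_1=\rho^5+\rho^3,\qquad a_2=\rho^6+\rho^5+\dots+\rho+1,\qquad a_3=\rho^{10}+\rho^8+\rho^6+\rho^5+\rho^3+\rho.
\]
Therefore
\begin{align*}
 0=P(v)&=\rho(\rho+1)(a_1a_2+\rho a_2+\rho)+a_3(a_2+\rho^2+1)+a_1^2+a_1^3\\
 &=\rho^2(\rho+1)(\rho^2+\rho+1)^2(\rho^9+\rho^8+1).
\end{align*}
The last factor is irreducible over $\F_2$, and $n\le8$. As $\Tr\rho=0$, either $\rho=1$ and $n$ is even, or $\rho^2+\rho+1=0$ and $n=8$.

Equations \eqref{eq:rec} and \eqref{eq:Hr} determine $H_{-2},H_2,H_{-3},\dots$ successively, so each $\rho$ allows at most one $W$. For $\rho=1$ this is $W_2$, which is admissible by \eqref{eq:HX} and Proposition~\ref{prop:adm}. In the other case, \eqref{eq:rec} with $\alpha_1=0$ and $r=1,2$ gives
\[
 (H_{-3},\dots,H_2)=(\rho,\rho,\rho,0,\rho^2,0).
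\]
So we may take $(a_0,\dots,a_7)=(\rho,1,0,0,0,\rho^2,0,0)$. Then
\[
 C(v,v^{(2)},v^{(5)})=c_2^{(2)}a_1a_2^{(5)}=\rho^2\ne0,
\]
a contradiction.

\subsection{Excluding $m\ge3$}

By \eqref{eq:D}, $D_\alpha c=0$ on the subspace of $\E$ where $\alpha_{m-1}=\theta_{-1}=0$. This subspace has dimension at least $m-2$, and it embeds in $F^{m-1}$ through $(\alpha_0,\dots,\alpha_{m-2})$. Consequently the linear forms
\[
 c_i\alpha_{i-1}+c_{i+1}(\alpha_i+\alpha_{i+1})\qquad(1\le i\le m-2,\ \alpha_{m-1}=0)
\]
are all multiples of the nonzero form $(c_0+c_1)\alpha_0+c_1\alpha_1$.

If $m\ge4$, this forces $c_2=\dots=c_{m-1}=0$ and then $c_1=0$. So we may take $c=\eps_0+\eps_m$, and $\alpha_{i+m}=\alpha_i$. Now \eqref{eq:sq} says $\alpha_0^2=\alpha_{-2}^2H_0+\theta_{-2}^2H_{-1}$. This is impossible because $\alpha_{-2},\alpha_{-1},\alpha_0$ are free.

If $m=3$, it forces $c_1^2=c_2(c_0+c_1)$. Scaling to $c_0+c_1=1$ and using $\sum c_i=0$, we obtain
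\[
 (c_0,c_1,c_2,c_3)=(\rho,\rho+1,\rho^2+1,\rho^2),\qquad \rho\ne0.
\]
On $\E$ we have $\rho^{2^r}\theta_r+\theta_{r+1}+\rho^{2^{r+1}}\theta_{r+2}=0$ for all $r$. For $(\alpha_0,\alpha_1,\alpha_2)=(Y,0,Z)$, equation \eqref{eq:sq} becomes
\[
 (1+\rho+\rho^{-2})Y^2+(\rho^3+\rho^{-4})Z^2=H_{-1}\bigl((\rho+\rho^{-1})Y^2+\rho Z^2\bigr).
\]
Hence $H_{-1}=\rho^2+\rho^{-5}$ and
\[
 0=\rho^9+\rho^6+\rho^4+\rho^2+1=(\rho^2+\rho+1)(\rho^3+\rho^2+1)(\rho^4+\rho+1).
\]
By \eqref{eq:Hr}, $H_0=\rho^4+\rho+1$ and $H_1=H_{-1}^2+\rho^6+\rho^4+\rho^3+1$. Normalize $a_{-1}=a_0=a_1=0$ and put $\beta=\rho+1$. Then
\[
 \rho a_2=H_{-1},\qquad \beta^2a_2+\rho^2a_3=H_0,\qquad \beta^2a_2+\beta^4a_3+\rho^4a_4=H_1,
\]
and \eqref{eq:P} reduces to
\[
 P(v)=\beta^2a_2a_3+\beta\rho^2a_2+\beta^4a_3+\rho^2a_4(\beta^4+\rho^2a_3)+\rho^4a_2^2+\rho^2a_2^3.
\]
The three possibilities for $\rho$ give the following values.
\[
\begin{array}{c|ccc|ccc|c}
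 \text{equation for }\rho&H_{-1}&H_0&H_1&a_2&a_3&a_4&P(v)\\ \hline
 \rho^2+\rho+1=0&1&1&\rho&\rho^2&0&\rho&\rho\\
 \rho^3+\rho^2+1=0&0&\rho^2&\rho^3&0&1&\rho&1\\
 \rho^4+\rho+1=0&\rho^4&0&\rho^4&\rho^3&\rho^9&\rho^5&\rho^{12}
\end{array}
\]
In each case $P(v)\ne0$, a contradiction. This proves Proposition~\ref{prop:small}.\qed

\section{The general reduction and its consequences}\label{sec:reduction}

\subsection{Proofs of the main results}

Let $h(x)=x+M((x^p-x+\delta)^{-1})$ and $\tau=\Tr\delta\ne0$. The map $h$ commutes with translations by $\F_p$, and $t=(x^p-x+\delta)/\tau$ identifies $F/\F_p$ with $\T$. The map induced by $h$ on $\T$ is
\begin{equation}\label{eq:induced}
 t\longmapsto t+\tau^{-2}\bigl(M(t^{-1})^p-M(t^{-1})\bigr).
\end{equation}
Thus $h$ permutes $F$ if and only if \eqref{eq:induced} permutes $\T$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
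For $L\in\K$, the map $t+L(t^{-1})$ permutes $\T$. For $p=2$ this is \eqref{eq:HX}. For odd $p$ it follows from \eqref{eq:induced} with $M=X$ and $\tau=1$, by the results of \cite{YDWP,HS} stated in the introduction. Composing with any $L_1$ that is injective on $\T$ gives a Kloosterman polynomial.

Conversely, let $f=L_1(t)+L_2(t^{-1})$ be a Kloosterman polynomial. By Propositions~\ref{prop:odd}, \ref{prop:large}, and~\ref{prop:small}, the space $W_f$ is standard, say for $L\in\K$. The coefficient vector of $f$ lies in $W_f$. It is therefore the coefficient vector of $\sum_r\lambda_r(t+L(t^{-1}))^{p^r}$ for some $\lambda_r\in F$. Comparing components gives $L_1=\sum\lambda_rX^{p^r}$ and $L_2=L_1\circ L$. Since $f$ is injective and $t+L(t^{-1})$ permutes $\T$, the map $L_1$ is injective on $\T$. Theorem~\ref{thm:main} is the case $L_1=X$.
\end{proof}

Corollary~\ref{cor:HS} now follows from \eqref{eq:induced}.

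\begin{proof}[Proof of Corollary~\ref{cor:32}]
Let $M^*$ be the adjoint of $M$ for the trace form. The functions
\[
 \xi_z(t)=\Tr\bigl(zt+M(z)t^{-1}\bigr)=\Tr\bigl(z(t+M^*(t^{-1}))\bigr)
\]
form an $n$-dimensional space containing $\xi_1=1$. If $M(z)\ne0$, then
\[
 2\sum_{t\in\T}(-1)^{\xi_z(t)}=K(zM(z))-K((z+1)M(z)).
\]
If $M(z)=0$, the sum over $\T$ is $0$ or $\pm2^{n-1}$. The congruence therefore gives condition (b) of Proposition~\ref{prop:adm}. Propositions~\ref{prop:large} and~\ref{prop:small} yield $M^*\in\K$, which is the stated list. Conversely, for these $M$ the function $\xi_z$ is balanced when $z\notin\F_2$, so equality holds.

Finally, $\sum c_i$ and $Q$ vanish on every $W_k$. So for $M(z)=z^{1/2}+z^{2^{-k-1}}$, Proposition~\ref{prop:QP} shows that each $\xi_z$ has weight divisible by $4$. The congruence then holds modulo $16$ for every $k$, including the nonstandard value $k=3$.
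\end{proof}

\subsection{The remaining fields}\label{sec:small-fields}

\begin{proposition}
If $n=1$ or $|F|\in\{4,8,9\}$, every Kloosterman polynomial agrees on $\T$ with a linearized map. If $F=\F_{16}$, every bijection from $\T$ onto an affine hyperplane is a Kloosterman polynomial. These bijections form $30$ classes under composition with affine bijections between hyperplanes, so they do not all arise from \eqref{eq:HX} and the identity.
\end{proposition}

\begin{proof}
In the first case $|\T|\le4$. Every bijection between $\F_p$-affine spaces with at most four points is affine. An affine map on $\T$ extends to a linearized map because $0\notin\T$.

For $\F_{16}$, the linear and quadratic formulas in Proposition~\ref{prop:BC} remain valid, since they need only $(n-1)(p-1)\ge3$. Hence $v\mapsto\ell_v$ is injective. As $2n=8=|\T|$, every function $\T\to F$ is some $\ell_v$. The number of classes is $8!/|\mathrm{AGL}(3,2)|=30$.
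\end{proof}

\section{Concluding remarks}

The Kloosterman polynomials are now known over every finite field. Outside $\F_{16}$, each one acts on $\T$ as a linearized map composed with the identity, with one of the three Hollmann--Xiang permutations, or with $t+t^{-p}-t^{-1}$. In characteristic two and for $n\ge5$, a congruence modulo $32$ already forces this conclusion.

Our proof uses the affine structure of the image to make the moments vanish. It does not classify the maps $L_1(t)+L_2(t^{-1})$ that are injective on $\T$ with an arbitrary image, and we leave that problem open. It would also be natural to replace $\T$ by a fiber of a relative trace, or by another affine subspace of small codimension.

\end{document}
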